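\documentclass{amsart}
\usepackage{amssymb,enumerate}

\title[Helly and Radon Numbers of Integer Convex Sublattices]{Largest Minimal Infeasible Systems and Radon-Independent Sets for Integer Convex Sublattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\calC}{\mathcal C}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{abstract}
We address the two problems that Queyranne and Tardella left open in their study of sublattice convexities: the Helly and Radon numbers of the integer convex sublattices of $\Z^d$.
A linear inequality is bimonotone if it bounds a single variable or has the form $x_i\le ax_j+b$ with $a>0$.
By the theorem of Doignon, Bell and Scarf, a minimal system of linear inequalities without a solution in $\Z^d$ has at most $2^d$ members.
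We show that bimonotone systems attain this bound, even when the pairs $(i,j)$ are confined to the arcs of a single cycle, and we find the exact maximum for every digraph of allowed pairs.
The Helly number is therefore exactly $2^d$. With $k$ additional real variables it is $(k+1)2^d$.
We then prove that the Radon number, divided by $2^d$, has the same limit, finite or not, as the classical Radon number of $\Z^d$ divided by $2^d$. The same holds for all Tverberg numbers.
\end{abstract}

\maketitle

This paper concerns two extremal problems in discrete convexity.
Let $d\ge1$ and $[d]:=\{1,\dots,d\}$.
A set $C\subseteq\Z^d$ is \emph{integer convex} if $C=\conv(C)\cap\Z^d$.
It is an \emph{integer convex sublattice} if it is also closed under componentwise minimum and maximum.
An inequality is \emph{bimonotone} if it is a lower bound $x_i\ge b$, an upper bound $x_i\le b$, or has the form
\begin{equation}\label{eq:arc}
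x_i\le a x_j+b,\qquad i\ne j,\quad a>0 .
\end{equation}
The integer solutions of a bimonotone system form an integer convex sublattice.
Given a digraph $D$ on $[d]$, a \emph{$D$-system} is a bimonotone system in which \eqref{eq:arc} occurs only for arcs $(i,j)$ of $D$.
All our systems are finite.
A system is \emph{infeasible} if it has no integer solution, and \emph{minimally} infeasible if, moreover, each of its proper subsystems has one.
For instance, the four inequalities $x_1\ge1$, $x_1\le 1$, $x_1\le 2x_2$, $x_2\le x_1/2$ form a minimal infeasible bimonotone system.

The \emph{Helly number} $h^L(d)$ is the largest size of a finite family of integer convex sublattices of $\Z^d$ that has empty intersection and is minimal with this property.
The \emph{sublattice hull} of a subset of $\Z^d$ is the smallest integer convex sublattice containing it.
For $m\ge2$, a finite multiset in $\Z^d$ is \emph{$m$-independent} if it cannot be split into $m$ parts whose sublattice hulls have a common point.
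Let $r^L_m(d)$ be the largest size of such a multiset, and define $r_m(d)$ in the same way using the hulls $\conv(\cdot)\cap\Z^d$.
These are the \emph{Radon numbers} for $m=2$, and the \emph{Tverberg numbers} in general.\footnote{Many authors add one to these numbers. All quoted bounds have been converted to our convention.}
Since sublattice hulls are larger, $r^L_m(d)\le r_m(d)$.

Queyranne and Tardella \cite{QT} found, exactly or very nearly, the Carath\'eodory, Helly and Radon numbers of a range of convexities formed by sublattices.
One of them, the Carath\'eodory number of integral $L^\natural$ convexity, led to the problem on minimal sets of permutations solved by Balandraud, Queyranne and Tardella \cite{BQT} (see also Maurer and Rabinovitch \cite{MR}).
The determination of $h^L(d)$ and $r^L_2(d)$ is left open in \cite{QT}.

Upper bounds come from the following two classical results, which we use below.
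By \emph{Doignon's Theorem} \cite{Doignon}, found again by Bell \cite{Bell} and Scarf \cite{Scarf}, a finite family of convex sets with no common point in $\Z^d$ has a subfamily of at most $2^d$ sets with no such point.
For $\Z^d\times\R^k$ the same holds with $(k+1)2^d$ in place of $2^d$ (Hoffman \cite{Hoffman}, Averkov and Weismantel \cite{AW}).
The standard example for the sharpness of $2^d$ cuts off the vertices of the unit cube one at a time, and each of its inequalities involves all $d$ variables.
One might expect bimonotone systems to stay far below this bound.
If all slopes $a$ equal $1$, as in $L^\natural$ convexity, a minimal infeasible system is a negative cycle and has at most $d+1$ inequalities.
For general slopes, feasibility in a box can be decided in pseudo-polynomial time \cite{HN}, although the problem is NP-complete \cite{Lagarias}.
We know of no earlier exponential lower bound on $h^L(d)$.

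\medbreak
Section~\ref{sec:helly} establishes the following result.
\begin{theorem}\label{thm:helly}
Let $d\ge1$ and let $D$ be a digraph on $[d]$.
\begin{enumerate}[(i)]
\item If $D$ is strongly connected, there is a minimal infeasible $D$-system with $2^d$ inequalities. Consequently $h^L(d)=2^d$.
\item In general, the largest size of a minimal infeasible $D$-system is
\[
\eta(D):=1+\max\sum_{l=1}^s\bigl(2^{|K_l|}-1\bigr),
\]
where the maximum is over all sequences $K_1,\dots,K_s$ of distinct strong components of $D$ with an arc from $K_l$ to $K_{l+1}$ for each $l<s$.
\item For every $k\ge1$, the largest size of a minimal bimonotone system without a solution in $\Z^d\times\R^k$ is $(k+1)2^d$. This is also the Helly number of the traces on $\Z^d\times\R^k$ of the convex sublattices of $\R^{d+k}$.
\end{enumerate}
\end{theorem}
\noindent
The proof doubles a configuration by placing two copies in adjacent lattice hyperplanes, as is usual for general convex sets (see \cite{Onn,AW}).
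The difficulty is that the inequalities of one copy must be tilted so as to spare the other copy, and tilting normally brings in a further variable.
We therefore work with inequalities $e(u)\le\sigma t+c$, in which the form $e$ comes from a fixed list and only the slope $\sigma$ and the constant $c$ are free.
Two opposite shears make all slopes of one copy positive and all slopes of the other negative, and a long translation in the $t$-direction then separates the copies.
A unimodular change of variables and a small perturbation finally make all inequalities bimonotone.

\medbreak
The classical numbers $r_m(d)$ are the subject of a long-standing problem \cite{DGMM}.
One has $r_2(2)=5$ and $r_m(2)=4(m-1)$ for $m\ge3$ \cite{Onn,DHMM}, and $r_m(d)\le(m-1)d2^d$ \cite{DLRS}.
For the Radon number, the standard bounds are $5\cdot2^{d-2}\le r_2(d)\le d(2^d-1)+2$ for $d\ge 2$; see \cite{Onn} and, for a recent account, \cite{CHJL}.
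Section~\ref{sec:radon} shows that, on the scale $2^d$, the sublattice problem is the classical problem.
\begin{theorem}\label{thm:radon}
Let $m\ge2$.
\begin{enumerate}[(i)]
\item For every $d\ge2$ we have $r^L_m(d)\ge 2^{d-2}r_m(2)$. In particular,
\[
5\cdot2^{d-2}\le r^L_2(d)\le d(2^d-1)+2 .
\]
\item For every $k\ge1$ there is an integer $w\ge 1$ such that
\[
r^L_m(d)\ge(2^{d-k}-2^w)\,r_m(k)\qquad\text{for all } d\ge k+w .
\]
\item The following limits exist in $(0,\infty]$, and
\[
\lim_{d\to\infty}\frac{r^L_m(d)}{2^d}=\lim_{d\to\infty}\frac{r_m(d)}{2^d}=\sup_{k\ge1}\frac{r_m(k)}{2^k}.
\]
\end{enumerate}
\end{theorem}
\noindent
Part \textit{(ii)} rests on a universality property.
With general inequalities one can place $2^{d-k}$ non-interacting copies of a finite integer convex set $X\subset\Z^k$ in $\Z^d$, by taking $X\times\{0,1\}^{d-k}$.
We show that bimonotone inequalities achieve the same, up to the loss of a number of copies that does not depend on $d$.

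\section{Minimal Infeasible Bimonotone Systems}\label{sec:helly}

Our configurations are first built in an auxiliary space, and then carried over to $\Z^d$ by Lemma~\ref{lem:convert}.
To keep the word ``lattice'' for its order-theoretic meaning, we use the word \emph{grid} for the set of all integer combinations of a basis of a finite-dimensional real vector space.
A system $Ax\le b$ \emph{stably defines} a subset $C$ of a grid $\Lambda$ if
\begin{itemize}
\item the only real solution of $Ax\le0$ is $x=0$;
\item $C$ is the set of solutions of $Ax\le b$ in $\Lambda$; and
\item every point of $C$ satisfies all the inequalities strictly.
\end{itemize}

\begin{lemma}\label{lem:stable}
If $Ax\le b$ stably defines $C\subseteq\Lambda$, then so does $A'x\le b$ for every $A'$ sufficiently close to $A$.
\end{lemma}
\begin{proof}
By compactness of the unit sphere, there is $\delta>0$ with $\max_i(Ax)_i\ge2\delta\|x\|$ for all $x$.
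For $A'$ close to $A$ we get $\max_i(A'x)_i\ge\delta\|x\|$.
This gives the first condition, and confines the solutions of $A'x\le b$ to a ball that does not depend on $A'$.
Each of the finitely many points of $\Lambda$ in this ball either satisfies $Ax<b$ or violates some inequality of $Ax\le b$.
Both properties persist under a small change of~$A$.
\end{proof}

A \emph{pattern} $P=(X,\calC)$ is a finite set $X$ with a family $\calC$ of subsets such that $X\in\calC$.
It is \emph{free} if $\calC$ contains all subsets of $X$.
The \emph{sum} of $(X_0,\calC_0)$ and $(X_1,\calC_1)$ is the disjoint union of $X_0$ and $X_1$, with the family of all sets $C_0\cup C_1$, where $C_0\in\calC_0$ and $C_1\in\calC_1$.
We write $sP$ for the sum of $s$ copies of $P$, with $0P=(\emptyset,\{\emptyset\})$.
A sum of free patterns is free.

Let $U$ be a real vector space of dimension $n-1\ge0$, and $E$ a finite set of linear forms on $U$.
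An \emph{$E$-inequality} is an inequality on the points $(t,u)\in\R\times U$ of the form
\[
e(u)\le\sigma t+c,\qquad e\in E,\quad \sigma,c\in\R .
\]
We say that $E$ \emph{realizes} $P=(X,\calC)$ \emph{in} a grid $\Lambda$ of $\R\times U$ if there is an injection $\iota:X\to\Lambda$ such that every $\iota(C)$, $C\in\calC$, is stably defined by a system of $E$-inequalities.
We say that $E$ \emph{realizes} $P$ if it does so in some grid.
This property is preserved by enlarging $E$ and by linear isomorphisms of $U$.
Moreover, each map
\begin{equation}\label{eq:shear}
(t,u)\mapsto(\alpha t,\ \beta u+tq),\qquad \alpha\ne0,\quad\beta>0,\quad q\in U,
\end{equation}
turns $E$-inequalities into $E$-inequalities, and so turns a realization in $\Lambda$ into a realization in the image of $\Lambda$.

The next lemma lets us prescribe the grid.
The change of basis in its proof is the device behind the lifting construction of Sloane, Vaishampayan and Costa \cite{SVC}.

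\begin{lemma}\label{lem:grid}
If $E$ realizes $P$, then for every grid $M$ of $U$ it realizes $P$ in $\Z\times M$, in such a way that the points of $\iota(X)$ have distinct $t$-coordinates.
\end{lemma}
\begin{proof}
Use a basis of $M$ to identify $\R\times U$ with $\R^n$ and $\Z\times M$ with $\Z^n$.
Let $f_0,\dots,f_{n-1}$ be the unit vectors, where $f_0$ points in the $t$-direction.
Consider a realization $\iota$ in a grid $\Lambda$.
By Lemma~\ref{lem:stable}, for every linear map $g$ close to the identity, $g\circ\iota$ is a realization in $g\Lambda$, with the same systems.
We may therefore assume that $\Lambda\subset\Q^n$ and that $t$ is injective on $\iota(X)$.
After a positive scaling, which is a map of the form \eqref{eq:shear}, we may also assume that $\Z^n\subseteq\Lambda$.

By the Hermite normal form, $\Lambda$ has a basis $b_1,\dots,b_n$ with $f_i\in\Z b_1+\dots+\Z b_i$ for $1\le i\le n-1$.
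For every positive integer $N$, the vectors
\[
b_1,\quad Nf_1+b_2,\quad\dots,\quad Nf_{n-1}+b_n
\]
arise from this basis by a unitriangular integer matrix, so they also form a basis of~$\Lambda$.
For large $N$, let $g_N$ be the linear map that fixes $f_0$ and sends $f_i+b_{i+1}/N$ to $f_i$ for $1\le i\le n-1$.
Then $g_N$ tends to the identity.
Hence, for large $N$, $g_N\circ\iota$ is a realization in $g_N\Lambda$ with distinct $t$-coordinates.

The grid $g_N\Lambda$ has the basis $g_Nb_1,Nf_1,\dots,Nf_{n-1}$.
Write $g_Nb_1=(\tau,q)$, where necessarily $\tau\ne0$.
The map $(t,u)\mapsto\bigl(t/\tau,\,(u-tq/\tau)/N\bigr)$ has the form \eqref{eq:shear} and sends this basis to $f_0,\dots,f_{n-1}$.
It yields the required realization.
\end{proof}

We come to the doubling step.

\begin{lemma}\label{lem:glue}
Let $\varphi$ be a linear form on $U$ with kernel $U'$, and let $\rho_0,\rho_1\in U$ satisfy $\varphi(\rho_0)>0>\varphi(\rho_1)$.
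For $i=0,1$, let $E_i\subseteq E$ consist of forms that are positive at $\rho_i$, and assume that the restriction of $E_i$ to $U'$ realizes a pattern $P_i$.
Then $E$ realizes $P_0+P_1$.
\end{lemma}
\begin{proof}
Rescale so that $\varphi(\rho_0)=1$ and $\varphi(\rho_1)=-1$.
Then $\rho_0+\rho_1\in U'$, and we choose a grid $M$ of $U'$ containing this vector.
By Lemma~\ref{lem:grid}, both patterns $P_i=(X_i,\calC_i)$ have realizations $\iota_i$ in the same grid $\Z\times M$.
Fix a defining system for each member of $\calC_0$ and of $\calC_1$.
Choose a positive integer $N$ so large that
\begin{equation}\label{eq:slopes}
Ne(\rho_i)>|\sigma|
\end{equation}
for $i=0,1$ and for each inequality $e(u)\le\sigma t+c$ used for $P_i$.

Define two injective linear maps from $\R\times U'$ to $\R\times U$ by
\[
\psi_0(t,u)=(t,\,u+Nt\rho_0),\qquad \psi_1(t,u)=(t,\,u-Nt\rho_1).
\]
Since $\psi_1(t,u)=\psi_0\bigl(t,\,u-Nt(\rho_0+\rho_1)\bigr)$, they have the same image, and they map $\Z\times M$ onto the same set.
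Their image is the hyperplane $\varphi(u)=Nt$, which does not contain $(1,0)$.
Let $T>0$.
Every point of $\R\times U$ can be written uniquely as
\[
\psi_0(y_0)+(zT,0)=\psi_1(y_1)+(zT,0),\qquad y_0,y_1\in\R\times U',\quad z\in\R,
\]
and the relation between $y_0$ and $y_1$ does not involve $T$ or $z$.
Let $\Lambda$ be the grid of points with $z\in\Z$ and $y_0\in\Z\times M$, or equivalently $z\in\Z$ and $y_1\in\Z\times M$.
Send $p\in X_i$ to the point with $z=i$ and $y_i=\iota_i(p)$.

Now let $C_i\in\calC_i$, and let $A_iy\le b_i$ be the system fixed for $C_i$.
Replace each inequality $e(u)\le\sigma t+c$ of these two systems by the following $E$-inequality on $\R\times U$:
\begin{align*}
e(u)&\le\bigl(\sigma+Ne(\rho_0)\bigr)\,t+c &&\text{if } i=0,\\
e(u)&\le\bigl(\sigma-Ne(\rho_1)\bigr)(t-T)+c &&\text{if } i=1.
\end{align*}
In terms of $y_0$, $y_1$ and $z$, the resulting system reads
\begin{equation}\label{eq:blocks}
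A_0y_0\le b_0+zTs_0,\qquad A_1y_1\le b_1+(1-z)Ts_1 .
\end{equation}
Here $s_0$ has the entries $Ne(\rho_0)+\sigma$ and $s_1$ has the entries $Ne(\rho_1)-\sigma$.
By \eqref{eq:slopes}, all these entries are positive.

The homogeneous version of \eqref{eq:blocks} is $A_0y_0\le zTs_0$, $A_1y_1\le-zTs_1$.
A solution with $z\le0$ has $A_0y_0\le0$, hence $y_0=0$, and then $z=0$.
In the same way, a solution with $z\ge0$ has $y_1=0$ and $z=0$.
So the origin is the only solution.

For the solutions of \eqref{eq:blocks} in $\Lambda$, take $T$ large and distinguish the values of $z$.
\begin{itemize}
\item If $z\le-1$, the first block gives $A_0y_0\le b_0-Ts_0<0$. This is impossible, because $A_0y_0\le0$ forces $y_0=0$.
\item If $z\ge2$, the second block is impossible for the same reason.
\item If $z=0$, the first block holds exactly when $y_0\in\iota_0(C_0)$, and it then holds strictly. For large $T$, these finitely many points also satisfy $A_1y_1<b_1+Ts_1$.
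\item If $z=1$, then, symmetrically, the solutions are the points with $y_1\in\iota_1(C_1)$, and they satisfy both blocks strictly.
\end{itemize}
Thus \eqref{eq:blocks} stably defines the image of $C_0\cup C_1$ for all large $T$.
There are finitely many pairs $(C_0,C_1)$, so one value of $T$ serves for all of them.
\end{proof}

Call $E$ \emph{positively spanning} if it is nonempty and every linear form on $U$ is a nonnegative combination of its members.
For $U=\{0\}$ this means that $E$ consists of the zero form.

\begin{lemma}\label{lem:span}
Let $n\ge2$. Assume that a pattern $P$ is realized by every positively spanning set of forms on a space of dimension $n-2$.
Then $2P$ is realized by every positively spanning set $E$ on a space $U$ of dimension $n-1$.
\end{lemma}
\begin{proof}
Choose a nonzero form $\varphi$ that lies in no proper subspace of $U^*$ spanned by members of $E$.
By Carath\'eodory's Theorem for cones, $\varphi$ is a combination, with positive coefficients, of a linearly independent set $E_0\subseteq E$.
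By the choice of $\varphi$, the set $E_0$ is a basis of $U^*$.
Likewise, $-\varphi$ is a combination with positive coefficients of a basis $E_1\subseteq E$.
Let $\rho_i$ be the vector at which all forms of $E_i$ equal $1$.
Then $\varphi(\rho_0)>0>\varphi(\rho_1)$.

The restrictions of the forms in $E_i$ to $\ker\varphi$ span the dual of $\ker\varphi$, and a combination of them with all coefficients positive vanishes.
They are therefore positively spanning, and so they realize $P$.
Now apply Lemma~\ref{lem:glue}.
\end{proof}

When $U=\{0\}$ and $E$ consists of the zero form, every inequality in the single variable $t$ is an $E$-inequality.
Every subset of $\{0,1\}\subset\Z$ is stably defined by two such inequalities; for the empty set take $1/3\le t\le2/3$.
Induction on $n$ now gives:

\begin{corollary}\label{cor:free}
Every positively spanning set of forms on a space of dimension $n-1$ realizes the free pattern on $2^n$ points.
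\end{corollary}

We return to bimonotone systems.
For a digraph $D$ on $[d]$, with $d\ge2$, let $E_D$ be the set of forms $u_i-u_j$, one for each arc $(i,j)$, on the space $U=\{u\in\R^d:u_d=0\}$.
A \emph{strict chain} in $\Z^d$ is a set in which, of any two points, one is larger than the other in every coordinate.

\begin{lemma}\label{lem:convert}
If $E_D$ realizes $(X,\calC)$, then there is an injection $\iota:X\to\Z^d$ such that $\iota(X)$ is a strict chain and every $\iota(C)$, $C\in\calC$, is the set of integer solutions of a $D$-system of inequalities of the form \eqref{eq:arc}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:grid}, there is a realization in $\Z\times(U\cap\Z^d)$ with distinct $t$-coordinates.
For a positive integer $N$, the substitution
\[
x_i=Nt+u_i\quad(i<d),\qquad x_d=t
\]
maps this grid bijectively onto $\Z^d$.
For every $i\in[d]$, the form $\xi_i:=t+u_i/N$ is a positive multiple of $x_i$, and it tends to $t$ as $N$ grows.
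So for large $N$ each $x_i$ orders the points in the same way as $t$ does, and they form a strict chain.

In each defining system, replace every inequality $u_i-u_j\le\sigma t+c$ by $u_i-u_j\le\sigma\xi_j+c$.
By Lemma~\ref{lem:stable}, for large $N$ this does not change the solutions in the grid.
The new inequality is $N\xi_i\le(N+\sigma)\xi_j+c$.
Once $N+\sigma>0$, it is a positive multiple of an inequality \eqref{eq:arc} for the arc $(i,j)$.
\end{proof}

Given $X\subset\Z^d$, we call a linear inequality \emph{critical} for $p\in X$ if it is violated by $p$ and by no other point of $X$.

\begin{corollary}\label{cor:chain}
For every strongly connected digraph $D$ on $[d]$ there is a strict chain $X\subset\Z^d$ of $2^d$ points with the following properties.
\begin{enumerate}[(a)]
\item $X$ is the set of integer solutions of a $D$-system $S_X$.
\item Every $p\in X$ has a critical inequality, which is a bound if $d=1$, and has the form \eqref{eq:arc} for an arc of $D$ if $d\ge2$.
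\item Any selection of one critical inequality for each $p\in X$ is a minimal infeasible system.
\end{enumerate}
\end{corollary}
\begin{proof}
For $d=1$, the set $X=\{0,1\}$ satisfies (a) and (b).
For $d\ge2$, every form $u_i-u_j$ is a sum of members of $E_D$ along a directed path, so $E_D$ is positively spanning.
By Corollary~\ref{cor:free} and Lemma~\ref{lem:convert}, there is a strict chain $X$ of $2^d$ points, each of whose subsets is the set of integer solutions of a $D$-system of inequalities \eqref{eq:arc}.
This gives (a), and the system for $X\setminus\{p\}$ contains a critical inequality for $p$.

For (c), add the selected inequalities to $S_X$.
The resulting system is infeasible.
Each $p\in X$ violates only the inequality selected for it, so every infeasible subsystem contains all $2^d$ selected inequalities.
By Doignon's Theorem, some infeasible subsystem contains nothing else.
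\end{proof}

Corollary~\ref{cor:chain} and Doignon's Theorem prove part \textit{(i)} of Theorem~\ref{thm:helly}.
The next two lemmas prove part \textit{(ii)}.

\begin{lemma}\label{lem:path}
For every digraph $D$, some minimal infeasible $D$-system has $\eta(D)$ inequalities.
\end{lemma}
\begin{proof}
Let $K_1,\dots,K_s$ attain the maximum in $\eta(D)$.
Choose $i_l,j_l\in K_l$ so that $(j_l,i_{l+1})$ is an arc for $l<s$.
Let $X_l\subset\Z^{K_l}$ be the chain given by Corollary~\ref{cor:chain} for the component $K_l$.
Let $\alpha_l$ be the $i_l$-coordinate of its least point, and $\beta_l$ the $j_l$-coordinate of its greatest point.
For these two points select the critical inequalities $x_{i_l}\ge\alpha_l+1$ and $x_{j_l}\le\beta_l-1$.
For the other points select those of Corollary~\ref{cor:chain}(b).
Take the union of these $s$ systems and, for each $l<s$, replace the upper bound on $x_{j_l}$ and the lower bound on $x_{i_{l+1}}$ by the single \emph{link}
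\[
x_{j_l}-\beta_l\le x_{i_{l+1}}-\alpha_{l+1}-1 .
\]
We obtain a $D$-system with $\eta(D)$ inequalities.

By Corollary~\ref{cor:chain}(c), an integer solution with $x_{i_l}\ge\alpha_l+1$ has $x_{j_l}\ge\beta_l$.
If $l<s$, the link then gives $x_{i_{l+1}}\ge\alpha_{l+1}+1$.
Starting from the lower bound on $x_{i_1}$, we contradict the upper bound on $x_{j_s}$.
So the system is infeasible.

For $p\in X_l$, take the vector that equals $p$ on $K_l$, the greatest point of the chain on each earlier component, and the least point on each later one.
A link fails at such a vector exactly when a greatest point is followed by a least point.
Hence this vector violates only the inequality selected for $p$, or the link that replaced it.
Every inequality arises in this way, so the system is minimal.
\end{proof}

\begin{lemma}\label{lem:upper}
Every minimal infeasible $D$-system $S$ satisfies $|S|\le\eta(D)$.
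\end{lemma}
\begin{proof}
We start with two facts about any minimal infeasible $D$-system $S$.
\begin{itemize}
\item It contains at most one lower bound. If it contained two, delete each in turn and take the componentwise maximum of the two resulting solutions. This vector would solve $S$.
\item If it contains a lower bound on $x_j$, then it involves only variables in the set $R$ of vertices reachable from $j$. Otherwise the inequalities within $R$ form a proper subsystem, which has a solution $y\in\Z^R$. Let $x$ solve $S$ without its lower bound, and replace $x_i$ by $\max\{x_i,y_i\}$ for all $i\in R$. Since no arc leaves $R$, the new vector would solve $S$.
\end{itemize}

We use induction on the number of strong components.
Let $K$ be a component that no arc enters, and let $S_K$ consist of the inequalities of $S$ within $K$.
If $S_K$ is infeasible, then $S=S_K$, and $|S|\le2^{|K|}\le\eta(D)$ by Doignon's Theorem.
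This covers the case of a single component.

Otherwise, for $i\in K$, let $\mu_i\in\Z\cup\{-\infty\}$ be the infimum of $x_i$ over the integer solutions of $S_K$.
Form a system $S'$ from $S\setminus S_K$ as follows.
Each inequality $x_i\le ax_j+b$ with $i\in K$ and $j\notin K$ is replaced by the lower bound $\mu_i\le ax_j+b$, or is deleted if $\mu_i=-\infty$.
The solutions of $S_K$ are closed under componentwise minimum.
So one solution attains all finite $\mu_i$ at once while its other coordinates are as small as we wish.
Any integer solution of $S'$ would therefore extend to a solution of $S$, and thus $S'$ is infeasible.

Let $S''\subseteq S'$ be minimally infeasible.
If it contains none of the new bounds, then $S=S''$, and we apply the induction hypothesis to $D-K$.
Otherwise it contains exactly one new bound, which comes from an arc $(i,j)$.
Then $S''$ is a system on the subdigraph $D_j$ induced by the vertices reachable from $j$, and $|S''|\le\eta(D_j)$ by induction.
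Doignon's Theorem, applied to $S_K$ together with $x_i\le\mu_i-1$, gives at most $2^{|K|}-1$ inequalities of $S_K$ that force $x_i\ge\mu_i$ over the integers.
Add them to $S''$, and restore the original inequality in place of the new bound.
The result is an infeasible subsystem of $S$.
Therefore
\[
|S|\le 2^{|K|}-1+\eta(D_j)\le\eta(D),
\]
where the last inequality holds because every path of components in $D_j$ extends backwards to a path starting at $K$.
\end{proof}

In view of the mixed-integer bound of \cite{Hoffman,AW} quoted in the introduction, part \textit{(iii)} follows from the next lemma.

\begin{lemma}\label{lem:mixed}
For all $d,k\ge1$, some minimal bimonotone system without a solution $(x,y)\in\Z^d\times\R^k$ has at least $(k+1)2^d$ inequalities.
\end{lemma}
\begin{proof}
Apply Corollary~\ref{cor:chain} to the star with arcs $(i,d)$ and $(d,i)$, $i<d$.
For every $p\in X$, a critical inequality provides an index $i(p)$, a slope $a(p)>0$ and a sign $\varepsilon_p=\pm1$ such that
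\begin{equation}\label{eq:star}
\varepsilon_p\bigl[q_{i(p)}-p_{i(p)}-a(p)(q_d-p_d)\bigr]>0\qquad\text{for all } q\in X\setminus\{p\}.
\end{equation}
(For $d=1$ and $X=\{0,1\}$, take $i(p)=1$, $a(p)=1/2$ and $\varepsilon_p=(-1)^p$.)
We shall replace each critical inequality by a path of $k+1$ inequalities through the real variables.

Fix $R>\max_{p\in X}|p_d|$, and for a small $\delta>0$ let $G_{\pm1}(s)=s\pm\delta(s^2-R^2)$.
On $(-R,R)$ both functions have positive derivative, $G_1$ is strictly convex, $G_{-1}$ is strictly concave, and $G_1<G_{-1}$.
For $p\in X$ and $1\le l\le k$, put
\[
y^p_0=p_d,\qquad y^p_l=G_{\varepsilon_p}(y^p_{l-1}),\qquad a^p_l=G'_{\varepsilon_p}(y^p_{l-1}).
\]
For small $\delta$, the numbers $y^p_l$ lie in $(-R,R)$, and for fixed $l$ they are distinct.
Writing $y_0$ for $x_d$, define the affine functions
\begin{align*}
\lambda_{p,l}(x,y)&=\varepsilon_p\bigl[y_l-y^p_l-a^p_l(y_{l-1}-y^p_{l-1})\bigr]\qquad(1\le l\le k),\\
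\lambda_{p,k+1}(x,y)&=\varepsilon_p\bigl[x_{i(p)}-p_{i(p)}-a(p)(y_k-y^p_k)\bigr].
\end{align*}
They all vanish at $\hat p:=(p,y^p_1,\dots,y^p_k)$, and we claim that they are positive at $\hat q$ for $q\ne p$.
For $l=k+1$ this follows from \eqref{eq:star} when $\delta$ is small.
For $l\le k$ it holds because $\varepsilon_pG_{\varepsilon_q}\ge\varepsilon_pG_{\varepsilon_p}$ on $(-R,R)$, and at the point $y^q_{l-1}$ the strictly convex function $\varepsilon_pG_{\varepsilon_p}$ lies strictly above its tangent at $y^p_{l-1}$.

For a small $\gamma>0$, consider the bimonotone system formed by $S_X$ and the $(k+1)2^d$ inequalities $\lambda_{p,l}\ge\gamma$.
A solution in $\Z^d\times\R^k$ has $x=p$ for some $p\in X$.
The inequalities for $p$ then give successively $\varepsilon_p(y_l-y^p_l)>0$ for $l=1,\dots,k$, and finally $\varepsilon_p(x_{i(p)}-p_{i(p)})>0$, which is absurd.
So there is no solution.

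Now delete one inequality $\lambda_{p,l}\ge\gamma$.
Set $x=p$ and solve the other $k$ inequalities for $p$ as equations, working inwards from both ends of the path.
The resulting point tends to $\hat p$ as $\gamma\to0$.
For small $\gamma$ it therefore satisfies all the inequalities that belong to points $q\ne p$.
Hence every subsystem without a solution contains all the inequalities $\lambda_{p,l}\ge\gamma$.
\end{proof}

All parts of Theorem~\ref{thm:helly} are now established.

\begin{remark}
Let $d\ge2$, and suppose that we must decide whether some $x\in\Z^d$ satisfies $x_i\le G_i(x_{i+1})$ for all $i$ (indices modulo $d$), where the $G_i$ are increasing concave functions that can only be evaluated.
Every deterministic algorithm needs at least $2^d$ evaluations in the worst case.
Indeed, select the inequalities of Corollary~\ref{cor:chain}(b) for the directed cycle, and let $G_i$ be the minimum of the right-hand sides on the arc $(i,i+1)$.
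(Every arc is used, since the system is infeasible.)
Sufficiently relaxing any one of the $2^d$ inequalities makes the instance feasible.
It changes $G_i$ only where that inequality was the unique minimizer, so each evaluation excludes at most one of these $2^d$ feasible instances.
\end{remark}

\section{Radon-Independent Sets of Integer Points}\label{sec:radon}

We turn to Theorem~\ref{thm:radon}.
For a finite integer convex set $X\subset\Z^k$, let $P(X)$ be the pattern formed by all integer convex subsets of $X$, including the empty set.
Each such subset $C$ is stably defined in $\Z^k$ by some linear system.
If $C\ne\emptyset$, slightly increase the right-hand sides in a description of the polytope $\conv(C)$.
If $C=\emptyset$, use the box $[1/3,2/3]^k$.
Throughout this section, $D$ is the complete digraph on $[d]$.

\begin{lemma}\label{lem:indep}
Let $Y$ be a multiset in $\Z^k$ that attains $r_m(k)$, and let $X=\conv(Y)\cap\Z^k$.
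If $E_D$ realizes $sP(X)$, then $r^L_m(d)\ge s\,r_m(k)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:convert}, we can place $s$ disjoint copies of $X$ in $\Z^d$ so that every member of the pattern $sP(X)$ becomes an integer convex sublattice.
Split the union of the $s$ copies of $Y$ into $m$ parts.
Let $Y_{j,l}\subseteq Y$ be the portion of part $j$ that lies in copy $l$, and let $C_j$ be the union, over all $l$, of the $l$-th copy of $\conv(Y_{j,l})\cap\Z^k$.
Then $C_j$ is an integer convex sublattice containing part $j$.
By the choice of $Y$, the sets $C_1,\dots,C_m$ have no common point in any of the copies.
So the union of the copies of $Y$ is $m$-independent.
\end{proof}

Suppose first that $k=2$, and write the points of $\Z^2$ as $(t,u)$.
By Lemma~\ref{lem:stable}, we may assume that $u$ has a nonzero coefficient in every inequality used for $P(X)$.
A positively spanning set of forms on a line contains a positive and a negative multiple of $u$, so it realizes $P(X)$.
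By repeated use of Lemma~\ref{lem:span}, $E_D$ realizes $2^{d-2}P(X)$.
Lemma~\ref{lem:indep} and the classical bounds on $r_2$ now give part \textit{(i)} of Theorem~\ref{thm:radon}.

For $k\ge3$ this argument is not enough.
The splitting in Lemma~\ref{lem:span} leaves only $k$ forms at the last step, while $P(X)$ may need many more.
We therefore choose the splittings so that almost all branches end with a prescribed list of forms.

\begin{lemma}\label{lem:universal}
For every finite integer convex set $X\subset\Z^k$ there is an integer $w\ge1$ such that, for all $d\ge k+w$, the set $E_D$ realizes $(2^{d-k}-2^w)P(X)$.
\end{lemma}
\begin{proof}
Write the points of $\R^k$ as $(t,v)$ with $v\in\R^{k-1}$.
Every linear inequality has the form $f(v)\le\sigma t+c$.
Hence $P:=P(X)$ is realized by some finite list $f_1,\dots,f_w$ of forms on $\R^{k-1}$, with $w\ge1$.
Choose a form $g$ on $\R^{k-1}$ such that all coefficients of $g-f_\alpha$ are negative, for every $\alpha\in[w]$.

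Let $n=d-k\ge w$.
On $U=\{u\in\R^d:u_d=0\}$, introduce coordinates $(v,z)\in\R^{k-1}\times\R^n$ by
\begin{align*}
u_\alpha&=z_\alpha+g(v)-f_\alpha(v)&&(1\le\alpha\le w),\\
u_i&=2z_i+g(v)&&(w<i\le n),\\
u_{n+l}&=v_l&&(1\le l\le k-1).
\end{align*}
Define the following subsets of $E_D$:
\begin{align*}
\Gamma_0&=\{u_{n+l}-u_d:1\le l\le k-1\}=\{v_1,\dots,v_{k-1}\},\\
\Gamma_\alpha&=\{u_\alpha-u_d\}=\{z_\alpha+g(v)-f_\alpha(v)\}&&(1\le\alpha\le w),\\
\Gamma_i&=\{u_i-u_\alpha:\alpha\in[w]\}=\{2z_i-z_\alpha+f_\alpha(v):\alpha\in[w]\}&&(w<i\le n).
\end{align*}
Fix $v^*\in\R^{k-1}$ with positive coordinates, so small that $|f_\alpha(v^*)|<1$ and $|g(v^*)-f_\alpha(v^*)|<1$ for all $\alpha$.
We then have the following property.
\begin{itemize}
\item[$(*)$] If no coordinate of $z$ exceeds $1$, then the forms in $\Gamma_0$, and those in every $\Gamma_i$ with $z_i=1$, are positive at $(v^*,z)$.
\end{itemize}

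For $1\le i\le j\le n$, put
\begin{align*}
U_j&=\{(v,z): z_1=\dots=z_j,\ \ z_1+\dots+z_n=0\},\\
E(i,j)&=\Gamma_0\cup\Gamma_i\cup\Gamma_{j+1}\cup\dots\cup\Gamma_n,
\end{align*}
and let $\Delta(i,j)=0$ if $i>w$, and $\Delta(i,j)=2^{\max\{w-j,0\}}$ if $i\le w$.
We claim that the restriction of $E(i,j)$ to $U_j$ realizes $\bigl(2^{n-j}-\Delta(i,j)\bigr)P$.
The proof is by downward induction on $j$.

On $U_n$ we have $z=0$, and there are two cases.
\begin{itemize}
\item If $i>w$, then $\Gamma_i$ restricts to $\{f_1,\dots,f_w\}$, which realizes $P$.
\item If $i\le w$, then $E(i,n)$ restricts to $\{v_1,\dots,v_{k-1},\,g-f_i\}$, which is positively spanning. By Corollary~\ref{cor:free}, some system built from these forms stably defines the empty set. So they realize $0P$.
\end{itemize}

Now let $j<n$.
On $U_j$, the form $\varphi=z_j-z_{j+1}$ has kernel $U_{j+1}$.
Let $\rho_0=(v^*,z^0)$ and $\rho_1=(v^*,z^1)$, where
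\[
z^0_{j+1}=1-n,\qquad z^1_1=\dots=z^1_j=-\frac{n-j}{j},
\]
and all other coordinates of $z^0$ and $z^1$ equal $1$.
Both vectors lie in $U_j$, and $\varphi(\rho_0)=n>0>-n/j=\varphi(\rho_1)$.
The sets $E(i,j+1)$ and $E(j+1,j+1)$ are contained in $E(i,j)$.
By $(*)$, the first is positive at $\rho_0$ and the second at $\rho_1$.
Furthermore,
\[
\Delta(i,j)=\Delta(i,j+1)+\Delta(j+1,j+1),
\]
since this reads $0=0+0$ if $i>w$, $1=1+0$ if $i\le w\le j$, and $2^{w-j}=2^{w-j-1}+2^{w-j-1}$ if $j<w$.
Lemma~\ref{lem:glue} and the induction hypothesis now prove the claim.

In particular, the restriction of $E(1,1)$ to $U_1$ realizes $(2^{n-1}-2^{w-1})P$.
By the isomorphism $u\mapsto-u$, so does the restriction of $-E(1,1)$, which is also a subset of~$E_D$.
Apply Lemma~\ref{lem:glue} once more, on the whole space $U$, with
\[
\varphi=z_1+\dots+z_n,\qquad \rho_0=-\rho_1=(v^*,1,\dots,1),\qquad E_0=-E_1=E(1,1).
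\]
Its positivity assumptions hold by $(*)$, and $\ker\varphi=U_1$.
Hence $E_D$ realizes $(2^n-2^w)P$.
\end{proof}

Lemmas~\ref{lem:indep} and~\ref{lem:universal} give part \textit{(ii)} of Theorem~\ref{thm:radon}.
Dividing by $2^d$ and letting $d$ grow, we obtain
\[
\liminf_{d\to\infty}\frac{r^L_m(d)}{2^d}\ge\sup_{k\ge1}\frac{r_m(k)}{2^k}.
\]
On the other hand, $r^L_m(d)/2^d\le r_m(d)/2^d\le\sup_k r_m(k)/2^k$ for every $d$.
Both sequences therefore converge to this supremum, which is part \textit{(iii)}.

\begin{remark}
Part \textit{(i)} gives $r^L_m(2)=r_m(2)$, and in particular $r^L_2(2)=5$.
We have not determined $r^L_2(d)$ for $d\ge3$, nor the value of the limit in part \textit{(iii)}.
What Theorem~\ref{thm:radon} shows is that bounds on this scale pass freely between the two problems.
Any configuration in any fixed dimension $k$ with $r_2(k)\ge c\,2^k$ gives $r^L_2(d)\ge c\,2^d-O(1)$.
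Conversely, a bound $r^L_2(d)\le c\,2^d$ for all large $d$ implies $r_2(k)\le c\,2^k$ for every $k$.
\end{remark}

\end{document}
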